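# Which motivic principal value integrals depend on the model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veys proved that motivic principal value integrals are birational invariants on surfaces of nonnegative Kodaira dimension, and asked about higher dimensions. In every dimension $n\ge4$ we determine exactly when such an integral keeps its value on all models dominating a given one. This happens if and only if the poles satisfy a restrictive arithmetic condition. Otherwise the integral takes infinitely many values, and for non-integral exponents its Euler characteristic takes every rational value. In particular, invariance fails in every birational class of dimension at least four.

## Introduction

**0.1.** Principal value integrals go back to Langlands [La]. Their motivic version is due to Veys [Ve2], and occurs in residues of motivic zeta functions [Ve3], [BSZ].

Let $\omega$ be a multi-valued rational $n$-form, that is, a formal $d$-th root of a nonzero rational $d$-canonical form on an $n$-dimensional variety. The *exponent* of a prime divisor $E$ is $\alpha(E)=1+\operatorname{ord}_E\omega$. We call a model $X$ *admissible* if it is smooth, $\operatorname{div}\omega$ has simple normal crossings on $X$, and no component has exponent $0$. If $E_i$, $i\in S$, are the components and $\alpha_i$ their exponents, then
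$$PV\int_X\omega=L^{-n}\sum_{I\subset S}[E_I^\circ]\prod_{i\in I}\frac{L-1}{L^{\alpha_i}-1}.$$
Here $L=[\mathbb A^1]$ and $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j$. The Euler characteristic of this expression is the rational number
$$e(X)=\sum_{I\subset S}\chi(E_I^\circ)\prod_{i\in I}\frac1{\alpha_i}.$$

**0.2.** Do all complete admissible models give the same value? If all $\alpha_i>0$, the integral converges and they do [Ba]. For general exponents, Veys proved that they do on surfaces of nonnegative Kodaira dimension [Ve2, 3.6], and gave counterexamples of Kodaira dimension $-\infty$.

In higher dimensions he compared only log resolutions of minimal models. He left open whether an admissible model $X'$ that dominates an admissible model $X$ must give the same value [Ve2, 2.8 and 3.10]. We call such a proper birational morphism $X'\to X$ an *admissible modification*. It need not be a log resolution, because exceptional divisors of exponent $1$ do not occur in $\operatorname{div}\omega$.

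**0.3.** Call a component $E$ of $\operatorname{div}\omega$ *divergent* if $\alpha(E)<0$. Call a divergent component $E$ *primitive* if the number $1$ and the exponents of all other components meeting $E$ are positive integer multiples of $-\alpha(E)$. For an ordinary rational $n$-form, all divergent components are primitive exactly when the polar divisor is twice a smooth divisor.

**Theorem.** *Let $X$ be an admissible quasi-projective model of dimension $n$.*

1. *If all divergent components are primitive, then $PV\int_{X'}\omega=PV\int_X\omega$ for every admissible modification $X'\to X$.*
2. *If $n\geq4$ and some divergent component $E$ is not primitive, then $e(X')$ is unbounded as $X'\to X$ runs through the admissible modifications. If moreover $E$, or a component meeting $E$, has non-integral exponent, then $e(X')$ takes every rational value.*

**0.4.** Hence the surface theorem fails in every birational class of dimension at least four. On projective admissible models of such dimension that contain no rational curves, we obtain a necessary and sufficient condition for birational invariance. The four questions of [Ve2, 2.8 and 3.10] all have negative answers.

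Two cases are not settled here: non-primitive poles in dimension three, and, for primitive poles in nonnegative Kodaira dimension, models that do not dominate $X$.

**0.5.** Part (1) is proved by reduction to Veys's result on log resolutions, recalled in (1.4). Part (2) rests on a toric modification of $\mathbb A^4$ that changes the integral by a product of two factors, each of the kind found in the surface example [Ve2, 3.4]. The analogous independence problem for stringy invariants and elliptic genera is discussed in [Ve1, §5] and [BL].

**0.6.** The base field $k$ is algebraically closed of characteristic zero. After preliminaries in §1, we prove the two parts of the theorem in §2 and §3, and draw the consequences in §4.

## 1. Admissible models

**1.1.** A *divisorial valuation* is a valuation $v=q\operatorname{ord}_F$ with $q\in\mathbb Z_{>0}$ and $F$ a prime divisor on some smooth model. We put $\alpha(v)=q\,\alpha(F)$.

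Suppose that $v$ has a centre on an admissible model $X$. Let $z_1,\dots,z_c$ be local equations of the components of $\operatorname{div}\omega$ containing that centre. Then
$$\alpha(v)=A(v)+\sum_{i=1}^c\alpha_i\,v(z_i),$$
where $A(v)\in\mathbb Z_{\ge0}$ is the log discrepancy for the reduced normal crossings pair, and $A(v)>0$ if $c=0$. In particular, *if $\alpha(v)\le0$, then the centre of $v$ lies in a divergent component.*

**1.2.** The integrals lie in the ring $\mathcal R_d$ of [Ve2, 1.5]. It is generated by classes of varieties, $L^{-1}$, and the elements $\lambda_\alpha=(L-1)/(L^\alpha-1)$. The Euler characteristic extends to a homomorphism $\mathcal R_d\to\mathbb Q$ with $\lambda_\alpha\mapsto1/\alpha$. We have $\lambda_a+\lambda_{-a}=1-L$, and we put
$$c_a=\lambda_a\lambda_{-a},\qquad \varepsilon_a=L+c_a.$$
Thus $\chi(\varepsilon_a)=1-a^{-2}$.

**1.3.** Blow up an admissible model in a smooth centre having normal crossings with $\operatorname{div}\omega$. Locally the centre is an intersection of coordinate hypersurfaces. The exponent of the exceptional divisor is the sum of their exponents, where a hypersurface outside $\operatorname{div}\omega$ has exponent $1$. If this sum is nonzero, the new model is admissible, and we call the blowing-up *elementary*.

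**1.4.** A *log resolution of $\operatorname{div}\omega$ on $X$* is a proper birational morphism $Y\to X$, with $Y$ smooth, such that the exceptional locus and the inverse image of the support of $\operatorname{div}\omega$ together form a simple normal crossings divisor. We use the following results.

(i) If $X$ is admissible and $Y\to X$ is a log resolution of $\operatorname{div}\omega$ with $Y$ admissible, then $PV\int_Y\omega=PV\int_X\omega$ [Ve2, 2.6]. This applies in particular to elementary blowing-ups.

(ii) Let $\Delta_0$ be a simple normal crossings divisor on a smooth variety, and $\Delta_1$ a reduced divisor having no component in common with it. There is a sequence of blowing-ups after which the strict transform of $\Delta_1$ is smooth and forms a simple normal crossings divisor with the transform of $\Delta_0$ and the exceptional divisors. Each centre is smooth, of codimension at least two, and has normal crossings with the transform of $\Delta_0$ and the earlier exceptional divisors [Hi].

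(iii) A reduced divisor on a smooth variety has a log resolution that is an isomorphism over the locus where the divisor already has simple normal crossings [Sz], [Ko, 10.45].

## 2. Primitive poles

**2.1. Theorem.** *Let $X$ be admissible, with all divergent components primitive, and let $\pi:X'\to X$ be an admissible modification. There is an admissible model $Y$ that is a log resolution of $\operatorname{div}\omega$ both on $X$ and on $X'$. Consequently $PV\int_{X'}\omega=PV\int_X\omega$.*

The main point is that, after some elementary blowing-ups, a vector field transversal to a divergent component lifts to a transversal vector field along its strict transform.

**2.2.** The divergent components of $X$ are pairwise disjoint, so we can treat them separately. Let $D$ be one of them, with exponent $-1/m$, and let $D'\subset X'$ be its strict transform.

For each component $E_i$ of $\operatorname{div}\omega$ on $X'$ with $\alpha_i>0$, blow up $\lceil\alpha_i\rceil-1$ times the divisor $E_i\cap D'$ of $D'$. At each step we identify $D'$ with its strict transform. The new exponents are $\alpha_i-j/m$ with $j\le\lceil\alpha_i\rceil-1$. They are positive, so these blowing-ups are elementary.

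Call the result $X''$, and let $D''\cong D'$ be the strict transform of $D'$. If $x'$ and $z_i$ are local equations of $D'$ and of these $E_i$, then a local equation of $D''$ is
$$x''=x'/M,\qquad M=\prod_i z_i^{\lceil\alpha_i\rceil-1}.$$

**2.3.** From here through (2.6) we replace $X$ by an affine étale neighbourhood of a point of $D$, and pull back $X'$ and $X''$. We may then assume that $D=\{x=0\}$, that there is a retraction $\rho:X\to D$ with $(x,\rho):X\to\mathbb A^1\times D$ étale, and that
$$\omega=(\text{unit})\cdot x^{-1/m}\,\frac{dx}x\wedge\rho^*\eta,\qquad \eta=\prod_iy_i^{\gamma_i-1}\,dy_1\wedge\dots\wedge dy_{n-1}.$$
To arrange this, choose coordinates $(x,y)$ adapted to $\operatorname{div}\omega$, and take a neighbourhood of the diagonal copy of $D$ in $X\times_{\mathbb A^{n-1}}D$. Primitivity says that all $\gamma_i$ lie in $\frac1m\mathbb Z_{>0}$.

We regard $k(D)$ as a subfield of $k(X)$ through $\rho$. Let $\partial$ be the derivation with $\partial x=1$ that kills $k(D)$. It is regular on $X$, and tangent to the components of $\operatorname{div}\omega$ other than $D$.

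Let $F\subset X'$ be a $\pi$-exceptional prime divisor with local equation $t$. Let $\delta(F)$ be the least integer such that $t^{\delta(F)}x\partial$ is regular and tangent to $F$ at the generic point of $F$. Since $x\partial(x)=x$, we have $\delta(F)\ge0$. Call $F$ *deep* if
$$\delta(F)\ge\alpha(F).$$
Every divergent component of $X'$ other than $D'$ is deep.

Let $w_F$ be the restriction of $\operatorname{ord}_F$ to $k(D)$. It has a centre on $D$, of dimension at most $n-2$. So it is nontrivial, and it is divisorial by Abhyankar's inequality. Write $\alpha_\eta$ for exponents with respect to $\eta$. By (1.1),
$$N_F:=m\,\alpha_\eta(w_F)$$
is a positive integer.

**2.4. Lemma.** *If $F$ is deep, then $\operatorname{ord}_F(x)\ge N_F$. The inequality is strict if $\alpha(F)<0$.*

*Proof.* Contraction with a generator of $\Omega^n(\log F)$ identifies the vector fields tangent to $F$ with $\Omega^{n-1}(\log F)$. The contraction of $\omega$ with $x\partial$ is a unit times $x^{-1/m}\rho^*\eta$. As a logarithmic form it therefore has order $\alpha(F)-\delta(F)$ along $F$.

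On the other hand, write $w_F=q\operatorname{ord}_G$. Forms logarithmic along $G$ pull back to forms logarithmic along $F$, so $\rho^*\eta$ has logarithmic order at least $\alpha_\eta(w_F)$. Hence
$$\alpha(F)-\delta(F)\ \ge\ \bigl(N_F-\operatorname{ord}_F(x)\bigr)/m.\qquad\square$$

**2.5. Lemma.** *Let $P\in D''$ be a closed point whose image in $X'$ lies on no deep divisor. Near $P$, the map $\rho$ induces a morphism $\rho'':X''\to D''$ that is the identity on $D''$. Moreover, there is $\varphi\in\mathcal O_{D'',P}\subset k(D)$ such that $s=x/\varphi$ is a local equation of $D''$.*

*Proof.* Consider the vector field $\xi=(Mx/x')\,\partial$ near the image of $P$ in $X'$. We claim that it is regular, and tangent to all components of $\operatorname{div}\omega$ other than $D'$. This can be checked in codimension one. It is clear along non-exceptional divisors. If $F$ is exceptional and not deep, then
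$$\delta(F)\le\lceil\alpha(F)\rceil-1=\operatorname{ord}_FM,$$
also when $\alpha(F)=1$. This proves the claim.

Write $x=x'h_1$. From $\xi(x)=Mh_1$ we get $\xi(x')\equiv M \pmod{x'}$. Since $\xi(M)/M$ is regular, it follows that
$$\xi(x'')=1+cx''$$
with $c$ regular on $X'$. So $\xi$ is regular at $P$ on $X''$, and transversal to $D''$. Put $h=x/x''=Mh_1$. Then $\xi(x)=h$, which gives $\xi(h)=-ch$.

Let $\widehat{\mathcal O}$ be the completed local ring of $X''$ at $P$. By the formal straightening of a nonvanishing vector field (Zariski's lemma), the kernel $\widehat{\mathcal O}^{\xi}$ maps isomorphically onto $\widehat{\mathcal O}_{D'',P}$. This kernel contains $\mathcal O(D)$.

Take $u\in\mathcal O_{D'',P}$, write $u=u_1/u_2$ with $u_i\in\mathcal O(D)$, and let $\tilde u\in\widehat{\mathcal O}^\xi$ be its lift. Then $u_1=\tilde uu_2$. By faithful flatness, $u\in k(D)\subset k(X)$ is regular at $P$, and it equals $\tilde u$. This gives $\rho''$.

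Finally, solve $\xi(\theta)=c\theta$ in $\widehat{\mathcal O}$ with $\theta\equiv1\pmod{x''}$. Then $\theta h\in\widehat{\mathcal O}^\xi$, so $\theta h=\varphi$, where $\varphi=h|_{D''}$. Thus $x/\varphi$ is a unit times $x''$. $\square$

In this situation $(s,\rho''):X''\to\mathbb A^1\times D''$ is étale at $P$. Its composite with
$$\mu:\mathbb A^1\times D''\longrightarrow\mathbb A^1\times D,\qquad(s,y)\mapsto(s\varphi(y),\pi(y)),$$
is the pull-back of $(x,\rho)$.

**2.6. Proposition.** *There are no deep divisors.*

*Proof.* Suppose otherwise. Among the deep divisors with minimal $\operatorname{ord}_F(x)$, choose $F$, with $\alpha(F)<0$ if that is possible. Put $N=N_F$ and $w=w_F=q\operatorname{ord}_G$, where $G$ is a divisor on a smooth model $\widetilde D\to D$.

On $X\times_D\widetilde D$, let $v$ be the monomial valuation that gives weight $N$ to $x$ and weight $q$ to an equation of $G$. It is divisorial and $\mathbb Z$-valued, it restricts to $w$, and
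$$\alpha(v)=-N/m+\alpha_\eta(w)=0.$$

*The centre of $v$ on $X'$ lies in no deep divisor.* If it lay in a deep divisor $F'$, Lemma 2.4 would give
$$N=v(x)\ge\operatorname{ord}_{F'}(x)\ge\operatorname{ord}_F(x)\ge N.$$
Equality then holds throughout, so $F'$ is the only component of $\operatorname{div}x$ that contains the centre. By (1.1) the centre lies in a divergent component, and all divergent components occur in $\operatorname{div}x$. Hence $\alpha(F')<0$. By our choice of $F$, also $\alpha(F)<0$. Now Lemma 2.4 gives $\operatorname{ord}_F(x)>N$, a contradiction.

By (1.1) again, the centre $C$ of $v$ on $X''$ lies in $D''$, and Lemma 2.5 applies at a general point $P$ of $C$. Since $\rho''$ is a retraction, the centre of $w$ on $D''$ is $C$. Moreover
$$\operatorname{ord}_F(s)=\operatorname{ord}_F(x)-w(\varphi)\ \ge\ N-w(\varphi)=v(s)>0.$$

Let $U\subset D''$ be an affine neighbourhood of $P$ on which $\varphi$ is regular. Using $\mu$, form
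$$X^\natural=X\times_{\mathbb A^1\times D}(\mathbb A^1\times U).$$
This is a smooth affine model of $k(X)$, on which $\{s=0\}$ is a copy of $U$. Near $P$ the natural map $X''\to X^\natural$ is étale and birational, hence an open immersion.

The valuation $\operatorname{ord}_F$ is nonnegative on $\mathcal O(X)$ and $\mathcal O(U)$, is positive on $s$, and restricts to $w$. So its centre on $X^\natural$ is $C\cap U$, and its centre on $X''$ is $C\subset D''$. This is impossible, because its centre on $X''$ is a divisor different from $D''$. $\square$

**2.7.** *Proof of Theorem 2.1.* We return to the global situation and perform (2.2) for every divergent component of $X$. By Proposition 2.6, the $D''$ are the only divergent components of $X''$. With (1.1), this shows that the other components of $\operatorname{div}\omega$ meeting $D''$ have exponents in $\frac1m\mathbb Z_{>0}$.

Let $B\subset X''$ be the union of the exceptional locus of $X''\to X$ and the inverse image of the support of $\operatorname{div}\omega$ on $X$. Lemma 2.5 now holds at every point of $D''$. The Jacobian of $\mu$ depends only on $y$. Therefore, étale locally along $D''$, the pair $(X'',B)$ has the product form
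$$\bigl(\mathbb A^1\times D'',\ (\{0\}\times D'')\cup(\mathbb A^1\times\Delta)\bigr),$$
where $\Delta$ is the trace of $B-D''$ on $D''$.

Write $\Delta=\Delta_0+\Delta_1$, where $\Delta_0$ is the trace of the other components of $\operatorname{div}\omega$, and apply (1.4)(ii) on $D''$. Blow up the same centres in the ambient variety. They have codimension at least two in $D''$, so each new exponent lies in $\frac1m\mathbb Z$ and is at least $-\frac1m+\frac2m>0$. Thus these blowing-ups are elementary.

The product form persists along the strict transform of $D''$, with $s$ divided by a local equation of the exceptional divisor. At the end, the total transform of $B$ therefore has simple normal crossings along every divergent component.

Now apply (1.4)(iii) to this total transform, and call the result $Y$. The last exceptional divisors have centres away from the divergent components, so their exponents are positive by (1.1). Thus $Y$ is admissible, and it is a log resolution of $\operatorname{div}\omega$ on both $X$ and $X'$. We conclude by (1.4)(i). $\square$

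## 3. Poles that are not primitive

**3.1. Theorem.** *Let $X$ be admissible and quasi-projective of dimension $n\ge4$, with a divergent component $E$ that is not primitive. Then $e(X')$ is unbounded on the projective admissible modifications $X'\to X$. If $E$ or a component meeting $E$ has non-integral exponent, then $e(X')$ takes every rational value.*

**3.2. A toric fourfold.** Let $e_1,\dots,e_4$ be the standard basis of $\mathbb Z^4$. Perform successive star subdivisions of the positive orthant at
$$f=e_1+e_3+e_4,\quad p=e_1+e_2+e_3,\quad q=e_1+e_2+e_4,\quad g=e_1+e_2+f.$$
Then use the relation $g+e_2=p+q$ to flop the cone $\langle g,e_2\rangle$ to $\langle p,q\rangle$. The resulting fan is smooth. Its eleven maximal cones are
$$\begin{gathered}
\langle e_1,e_2,p,q\rangle,\quad\langle f,e_2,p,q\rangle,\quad\langle f,e_2,e_3,e_4\rangle,\\
\langle f,e_2,p,e_3\rangle,\quad\langle f,e_2,q,e_4\rangle,\quad\langle f,g,p,q\rangle,\quad\langle e_1,g,p,q\rangle,\\
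\langle e_1,f,p,e_3\rangle,\quad\langle e_1,f,q,e_4\rangle,\quad\langle e_1,f,g,p\rangle,\quad\langle e_1,f,g,q\rangle.
\end{gathered}$$

Let $V\to\mathbb A^4$ be the associated modification, and $V_0$ its fibre over the origin. Over $\mathbb A^4\setminus\{0\}$ it is the blowing-up of the three axes
$$x_1=x_3=x_4=0,\qquad x_1=x_2=x_3=0,\qquad x_1=x_2=x_4=0.$$
The piecewise linear function with values $0$ at the $e_i$ and $5,4,4,7$ at $f,p,q,g$ is strictly concave across each wall. So there is a relatively ample divisor supported on the exceptional locus, and all modifications below are projective.

**3.3. Lemma.** *Let $\kappa_1\ne\kappa_2$ and $\kappa_3\ne\kappa_4$ be nonzero constants, and let $a,b$ be positive rational numbers different from $1$. Let $\omega$ be a form on $\mathbb A^4$ whose divisor has the components*
$$D_i=\{x_1=\kappa_ix_2\}\quad(i=1,2),\qquad D_i=\{x_3=\kappa_ix_4\}\quad(i=3,4),$$
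*with exponents $a,-a,b,-b$. Then $V$ is admissible, its exceptional divisors have exponent $1$, and the contribution of $V_0$ to $L^4\,PV\int_V\omega$ is*
$$c_ac_b+2\varepsilon_a\varepsilon_b.$$

By comparison, the contribution of the origin of $\mathbb A^4$ is $c_ac_b$.

*Proof.* The ray $v=(v_1,\dots,v_4)$ has exponent
$$v_1+v_2-2\min(v_1,v_2)+v_3+v_4-2\min(v_3,v_4)=|v_1-v_2|+|v_3-v_4|.$$
The pair $(v_1-v_2,\,v_3-v_4)$ takes the following values:

- $(1,0)$ on $e_1,f,g$ and $(-1,0)$ on $e_2$; we call these rays of the first kind;
- $(0,1)$ on $e_3,p$ and $(0,-1)$ on $e_4,q$; we call these rays of the second kind.

So all toric divisors have exponent $1$.

In each of the eleven charts, $x_1/x_2$ is either a quotient of two coordinates or a product of distinct coordinates, all of the first kind. Up to inversion, the same holds for $x_3/x_4$ with the coordinates of the second kind. Hence the strict transforms of the $D_i$ have simple normal crossings.

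The fibre $V_0$ is the union of the orbits of the cones meeting the interior of the orthant. Say that such a cone has type $(i,j)$ if its rays of the first kind have $i$ different signs and its rays of the second kind have $j$ different signs. The list in (3.2) gives these numbers of cones:

| type | dim 1 | dim 2 | dim 3 | dim 4 |
|---|---|---|---|---|
| $(1,0)$ | 1 | 2 | 1 | 0 |
| $(1,1)$ | 0 | 4 | 8 | 4 |
| $(2,0)$ and $(0,2)$, each | 0 | 1 | 0 | 0 |
| $(2,1)$ and $(1,2)$, each | 0 | 0 | 4 | 2 |
| $(2,2)$ | 0 | 0 | 0 | 3 |

Put $\ell=L-1$. The orbit of a cone $\tau$ is a product of two tori, one for each kind. It contributes $\ell^{4-\dim\tau}$ times one factor for each kind. The first factor is found as follows.

- If $i=2$, the orbit lies in $D_1\cap D_2$, and the factor is $c_a$.
- If $i=1$, the orbit misses $D_1\cup D_2$, and the factor is $1$.
- If $i=0$, then $x_1/x_2$ is a coordinate on the orbit. One factor $\ell$ is replaced by $(L-3)+\lambda_a+\lambda_{-a}=-2$.

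The second factor is analogous. The total is
$$-2(\ell^2+2\ell+1)+(4\ell^2+8\ell+4)+(-2\ell+4\ell+2)(c_a+c_b)+3c_ac_b,$$
which equals $c_ac_b+2(L+c_a)(L+c_b)$. $\square$

**3.4. Proposition.** *Let $Y$ be admissible of dimension $n$. Let $D_1,\dots,D_4$ be components of $\operatorname{div}\omega$ with exponents $a,-a,b,-b$ as above, and put $Z=\bigcap D_i$. Suppose that on an open neighbourhood of $(D_1\cap D_2)\cup(D_3\cap D_4)$ there are effective divisors $H_i$ such that, for $(i,j)=(1,2)$ and $(3,4)$,*
$$D_i+H_i\sim D_j+H_j,\qquad D_i\cap H_j=D_j\cap H_i=H_i\cap H_j=\emptyset.$$
*Then there is an admissible modification $Y'\to Y$, an isomorphism outside $\bigcup D_i$, with*
$$PV\int_{Y'}\omega-PV\int_Y\omega=2L^{-n}\varepsilon_a\varepsilon_b\sum_I[Z_I^\circ]\prod_{i\in I}\lambda_{\alpha_i}.$$
*Here the $Z_I^\circ$ are the strata cut out on $Z$ by the other components of $\operatorname{div}\omega$.*

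*Proof.* The two linear equivalences define pencils with base loci $D_1\cap D_2$ and $D_3\cap D_4$. Take general members $G_1,G_2$ of the first and $G_3,G_4$ of the second.

Near a point of $Z$, trivialize the two line bundles, and let $x_i$ be the resulting equation of $G_i$. The $x_i$ and the equations of the other components of $\operatorname{div}\omega$ form part of a coordinate system, in which the $D_i$ are as in Lemma 3.3. Pull back $V\to\mathbb A^4$ along $(x_1,\dots,x_4)$. By torus equivariance, these pull-backs glue over a neighbourhood of $Z$.

Off $Z$, this modification is the blowing-up of
$$G_1\cap D_3\cap D_4,\qquad G_3\cap D_1\cap D_2,\qquad G_4\cap D_1\cap D_2.$$
These three sets are closed in $Y$ and pairwise disjoint on $Y\setminus Z$. The first pencil has no base points on $(D_3\cap D_4)\setminus Z$, and the second has none on $(D_1\cap D_2)\setminus Z$. So by Bertini's theorem the three sets are smooth on $Y\setminus Z$ and have normal crossings with $\operatorname{div}\omega$ there. Blowing them up is elementary, with new exponent $1$.

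Gluing gives an admissible $Y'$. The integral over $Y\setminus Z$ is unchanged by (1.4)(i). The inverse image of $Z$, with its stratification, is Zariski locally $Z\times V_0$. The formula now follows from Lemma 3.3. $\square$

**3.5. Producing the four divisors.** Fix a rational number $\beta<-n$, and consider $\omega=x_1^{\beta-1}dx_1\wedge\dots\wedge dx_n$ on $\mathbb A^n$. Write $\mathbb Z+\mathbb Z\beta=\frac1m\mathbb Z$ and $r=n-4$. Choose $a$ and $b$ as follows.

- If $m=1$, put $a=2$ and $b=3$.
- If $m\ge2$, put $a=1/m$, and let $b\neq1$ be any positive element of $\frac1m\mathbb Z$.

Blow up the origin. The exceptional divisor $T_1$ has exponent $\beta_0=\beta+n-1<-1$. Let $T_2,T_3,T_4$ be the strict transforms of $x_2=0$, $x_3=0$, $x_4=0$; they have exponent $1$. Then $Z=\bigcap T_i\cong\mathbb P^r$.

To *add* $T_j$ to $T_i$ means to blow up $T_i\cap T_j$, to call the exceptional divisor $T_i$, and to replace the other three divisors by their strict transforms. We can add two divisors at once in the same way. The exponent of $T_i$ is replaced by the corresponding sum. The new intersection $\bigcap T_i$ maps isomorphically to the old one, and misses the strict transform of the old $T_i$.

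Both $\beta_0$ and $a$ generate $\frac1m\mathbb Z/\mathbb Z$, so the following steps are possible.

1. Add $T_1$ to $T_2$, at least once, until its exponent is congruent to $a$ modulo $\mathbb Z$. The exponents so obtained are negative. Then add $T_4$ until the exponent is $a$. If the value $-1$ occurs, add $T_3$ and $T_4$ at once to skip $0$.
2. Add $T_1$ to $T_3$ until its exponent is at most $-a$ and congruent to $-a$. Then add $T_4$ until it is $-a$.
3. Add $T_3$ to $T_1$ until its exponent is at most $-b$ and congruent to $-b$. Then add $T_4$ until it is $-b$.
4. The number $b-1$ is a nonzero integer multiple of $a$. Add $T_2$ or $T_3$ repeatedly to $T_4$, moving its exponent monotonically from $1$ to $b$.

No exponent $0$ occurs, and all centres lie over the origin. We obtain an admissible toric model $Y_0$. Its divisors $D_1=T_2$, $D_2=T_3$, $D_3=T_4$, $D_4=T_1$ lie over the origin and have exponents $a,-a,b,-b$. The only other component of $\operatorname{div}\omega$ that can meet $Z\cong\mathbb P^r$ is the strict transform of $x_1=0$, which cuts out a hyperplane.

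**3.6. Producing the pencils.** Choose a divisor $A$ on $Y_0$ such that $A$, $A+D_1-D_2$ and $A+D_3-D_4$ are very ample. Let $\Lambda$ be the pull-back of a hyperplane under $Y_0\to\mathbb P^{n-1}$. For an integer $t\ge0$, take general members of base point free systems
$$H_1\sim A+t\Lambda,\quad H_2\sim A+t\Lambda+D_1-D_2,\quad H_3\sim A,\quad H_4\sim A+D_3-D_4.$$
With the toric boundary they form a simple normal crossings divisor. Always passing to strict transforms, blow up successively
$$D_1\cap H_2,\quad D_2\cap H_1,\quad D_3\cap H_4,\quad D_4\cap H_3,$$
$$D_3\cap D_4\cap H_1\cap H_2,\quad D_1\cap D_2\cap H_3\cap H_4.$$
The new exponents $1+a,\,1-a,\,1+b,\,1-b,\,2,\,2$ are nonzero.

Along each centre, $D_1+H_1$ and $D_2+H_2$ have the same multiplicity, and so do $D_3+H_3$ and $D_4+H_4$. The two linear equivalences therefore persist. The hypotheses of Proposition 3.4 now hold on the complement of $(H_1\cap H_2)\cup(H_3\cap H_4)$.

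We obtain an admissible modification of $\mathbb A^n$ that is an isomorphism outside the origin. It changes $e$ by
$$J(b,t)=2(1-a^{-2})(1-b^{-2})\sum_I\chi(Z_I^\circ)\prod_{i\in I}\frac1{\alpha_i}.$$
If $r=0$, the sum is $1$.

If $r\geq1$, then $Z=\mathbb P^r$ carries five hypersurfaces, with exponents and degrees
$$(\gamma_j)=(\beta,\,1+a,\,1-a,\,1+b,\,1-b),\qquad(d_j)=(1,\,t+k_1,\,t+k_2,\,k_3,\,k_4).$$
The $k_i$ do not depend on $t$. By the logarithmic Gauss–Bonnet formula, the sum is the coefficient of $z^r$ in
$$(1+z)^{r+1}\prod_j\frac{1+d_jz/\gamma_j}{1+d_jz}.$$
This is a polynomial in $t$ of degree at most $r$. Its coefficient of $t^r$ is the coefficient of $z^r$ in
$$\frac{\bigl(1+\frac z{1+a}\bigr)\bigl(1+\frac z{1-a}\bigr)}{(1+z)^2}=\frac1{1-a^2}+\frac1{(1-a^{-2})(1+z)^2},$$
namely $(-1)^r(r+1)/(1-a^{-2})$.

In all cases, then,
$$J(b,t)=C\,(1-b^{-2})\,t^r+(\text{terms of lower degree in }t),\tag{$*$}$$
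with $C\ne0$ independent of $b$.

**3.7.** *Proof of Theorem 3.1.* Put $\alpha=\alpha(E)$. As $E$ is not primitive, there is a divisor $H\neq E$ meeting $E$ whose exponent $\gamma$ satisfies $\gamma+j\alpha\ne0$ for all $j\ge1$. Here $H$ is either a component of $\operatorname{div}\omega$ or a general hyperplane section. Under the last hypothesis of the theorem we can choose $H$ so that $\alpha$ and $\gamma$ are not both integers.

Blow up $E\cap H$, then the intersection of the strict transform of $E$ with the exceptional divisor, and so on. These blowing-ups are elementary. They produce a component with exponent $\beta=\gamma+j\alpha<-n$. Under the last hypothesis we can take $\beta\notin\mathbb Z$.

At a general point of this component there are étale coordinates in which $\omega$ is a unit times the form of (3.5). Pull back a modification from (3.6), and extend it by the identity away from the point. This changes $e$ by $J(b,t)$. We may do this at any finite number of distinct points. So $e(X')-e(X)$ takes all values in the additive semigroup $\Sigma$ generated by the $J(b,t)$. By $(*)$, this semigroup is unbounded.

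Suppose now that $\beta\notin\mathbb Z$, so that $m\ge2$. For large $t$, the numbers $J(1/m,t)$ and $J(2,t)$ have opposite signs. A subsemigroup of $\mathbb Q$ containing elements of both signs is a subgroup.

Taking $r$-th differences in $t$, we see that $\Sigma$ contains $r!\,C(1-b^{-2})$ for every integer $b\ge2$. Comparing $b$ with $2b$, it contains $\frac34r!\,C/b^2$ for every such $b$. These numbers generate $\mathbb Q$. $\square$

## 4. Birational invariance

**4.1. Corollary.** *Every birational class of dimension at least four, of any Kodaira dimension, carries*

1. *a single-valued rational $n$-form whose principal value integral takes infinitely many values on projective admissible models;*
2. *a two-valued form for which $e$ takes every rational value on such models.*

*Proof.* Take a smooth projective model $X$ and a general, sufficiently ample hypersurface $H$. For (1), take $\operatorname{div}\omega=G-3H$ with $G\in|K_X+3H|$ general. For (2), take $\operatorname{div}\omega=\frac12G-\frac52H$ with $G\in|2K_X+5H|$ general. The exponent of $H$ is $-2$, respectively $-\frac32$, so $H$ is not primitive. Apply Theorem 3.1. $\square$

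**4.2. Corollary.** *Let $X$ be a projective admissible model of dimension at least four that contains no rational curve, for instance an abelian variety. Then $PV\int\omega$ has the same value on all complete admissible models if and only if all divergent components on $X$ are primitive. The condition is sufficient in every dimension.*

*Proof.* Every rational map from a smooth variety to $X$ is a morphism [KM, §1.1]. So the complete admissible models are exactly the admissible modifications of $X$. Apply Theorems 2.1 and 3.1. $\square$

**4.3.** Questions I of [Ve2, 2.8 and 3.10] ask whether every admissible model gives the value computed on an admissible log resolution of a given smooth variety, respectively of a minimal model. In the first case the model is assumed to dominate that variety. The forms of Corollary 4.1, on an abelian variety, show that the answer is no.

Questions II ask whether the admissible models agree with one another when no such log resolution exists. The following variant of [Ve2, 2.5] shows that they need not.

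On an abelian surface, take smooth curves $C_1,\dots,C_4$ in a sufficiently ample linear system, with normal crossings except at one point $P\notin C_4$. At $P$, let $C_1$ and $C_2$ be simply tangent, and let $C_3$ cross them transversally. Choose $\omega$ with divisor $C_1-3C_2+C_3+C_4$.

Blowing up $P$ creates a curve of exponent $1$ and gives an admissible model, on which $C_2$ is not primitive. Every log resolution must also blow up the point where $C_1$ and $C_2$ meet this curve, and that creates a curve of exponent $0$. Now take the product with an abelian variety of dimension at least two, carrying an invariant form. The product has no admissible log resolution, and by Theorem 3.1 its admissible modifications give infinitely many values.

**4.4.** *Remark.* Theorem 2.1 does not extend to arbitrary pairs of models without a further hypothesis. In [Ve2, 3.4], the plane with a conic of exponent $-\frac12$ has a primitive pole, yet another model gives a different value. We do not know whether nonnegative Kodaira dimension is a sufficient hypothesis. Nor do we know whether a non-primitive pole can destroy invariance on a threefold of nonnegative Kodaira dimension.
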